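\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\z}{\mathfrak z}
\newcommand{\bbk}{\Bbbk}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Central elements and cohomology]
{Central elements of nilpotent Lie algebras\\ and their action on cohomology}
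\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
\noindent
We work over a field $\bbk$ of characteristic zero, and all Lie algebras and modules are
finite-dimensional. Let $\g$ be a Lie algebra with centre $\z$ and lower central series
$\g=\g^1\supset\g^2\supset\g^3\supset\cdots$. For $z\in\z$, the contraction $\iota_z$
anticommutes with the Chevalley--Eilenberg differential, so it induces an operator of degree $-1$
on $H^*(\g)$. These operators make $H^*(\g)$ a module over $\Lambda\z$. Cairns and
Jessup~\cite{CJ1} studied this \emph{central representation} in connection with the toral rank
conjecture, which predicts that $\dim H^*(\g)\ge 2^{\dim\z}$ for nilpotent $\g$.
Let us call $z\in\z$ \emph{active} if $\iota_z$ is nonzero on $H^*(\g)$. The following conjecture
was made in~\cite{CJ1}:
\\[.7ex]
{\sl The centre of a nonzero nilpotent Lie algebra contains an active element.}
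\\[.7ex]
It was verified there for several classes of algebras, and an example showed that nilpotency cannot
be dropped. Pestov~\cite{Pe} proved it for two-step nilpotent algebras, that is, when $\g^3=0$.
Cairns, Jessup and Nikolayevsky~\cite{CJN} proved it for one-dimensional central extensions of
nilpotent algebras having an abelian ideal of codimension one. The whole of $\Lambda\z$ need not
act faithfully, even in the two-step case~\cite{CJ2}.

Our main result replaces the condition $\g^3=0$ by a condition on a single element:
\[
  \text{\sl every central element lying outside } \g^3=[\g,[\g,\g]] \text{ \sl is active.}
\]
There is no restriction on the nilpotency class, and the statement holds with coefficients in any
$\g/\bbk z$-module that has nonzero cohomology (Theorem~\ref{thm:main}). In particular, the
conjecture is true whenever $\z\not\subset\g^3$. For the proof, we regard multiplication by the
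Euler class of the extension $\g\to\g/\bbk z$ as a nilpotent matrix $e$. The rank of $\iota_z$ is
the number of Jordan blocks of $e$ of size one. If $z\notin\g^3$, then $e$ lies in the derived
algebra of its own centraliser, and such a matrix always has a block of size one. The same
argument applies to circle actions on compact manifolds (Theorem~\ref{thm:circle}).

Elements lying deeper in the lower central series are treated in Sections~\ref{sect3}
and~\ref{sect4}. If $\g$ is graded and $z$ is homogeneous, then it suffices to check the above
condition in the subalgebra spanned by the degrees proportional to that of $z$
(Theorem~\ref{thm:graded}). Consequently, all nonzero central elements are active in the nilpotent
algebras of maximal rank and class at most seven, and in the torus-stable subquotients of a maximal
nilpotent subalgebra of a semisimple Lie algebra. We also show that every nilpotent Lie algebra
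satisfies the conjecture after taking the central product with a sufficiently large Heisenberg
algebra.

We do not prove the conjecture in full. Our results extend~\cite{Pe} and complement~\cite{CJN},
and Remark~\ref{rmk:left} describes the case that remains.

\medskip\noindent
{\sl Main notation.}\nopagebreak

-- \ $C^*(\g,M)=\Lambda\g^*\otimes M$ is the Chevalley--Eilenberg complex, with differential $d$;
for $\zeta\in\g^*$, one has $d\zeta(x,y)=-\zeta([x,y])$.

-- \ $m_s(e)$ is the number of Jordan blocks of size $s$ of a nilpotent operator $e$.

-- \ The \emph{class} of a nilpotent Lie algebra $\g$ is the largest $c$ such that $\g^c\ne0$.

\section{Reachable operators and the Euler class}\label{sect1}

\noindent
We begin with two facts about Jordan blocks. Let $e$ be a nilpotent operator on a
finite-dimensional vector space $N$. It is called \emph{reachable} if $e=\sum_i[a_i,b_i]$ for some
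operators $a_i,b_i$ commuting with $e$. Such elements of simple Lie algebras were studied by
Elashvili and Gr\'elaud~\cite{EG} and by Panyushev~\cite{Pa}. The next statement is one half of
the description of reachable matrices in~\cite{Pa}; we include a short proof.

\begin{prop}\label{prop:reach}
If $e$ is reachable and has a Jordan block of size $m$, then $m_s(e)>0$ for $s=1,\dots,m$.
\end{prop}
\begin{proof}
Assume that $m_s(e)=0$ for some $s<m$. Put $R=\bbk[t]/(t^2)$ and $N'=e^{s-1}N/e^{s+1}N$, with $t$
acting as $e$. A block of size $j$ contributes to $N'$ the module $0$, $\bbk$ or $R$ according as
$j<s$, $j=s$ or $j>s$. Hence $N'$ is a free $R$-module of some rank $r>0$. The operators $a_i,b_i$
commute with $e$, so they induce $R$-linear endomorphisms of $N'$. Taking traces over $R$, we get
\[
   rt=\tr_R(e)=\sum_i\tr_R[a_i,b_i]=0 ,
\]
which is impossible in characteristic zero.
\end{proof}

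Now let $z$ be a nonzero central element of a Lie algebra $\g$, and put $\q=\g/\bbk z$.
Choose $\zeta\in\g^*$ with $\zeta(z)=1$. Then $\omega=d\zeta$ is a cocycle in $\Lambda^2\q^*$. Any
other choice of $\zeta$ differs by an element of $\q^*$, so the \emph{Euler class}
$[\omega]\in H^2(\q)$ depends only on $z$. For a $\q$-module $M$, let $e_M$ denote multiplication
by $[\omega]$ on $H^*(\q,M)$. It has degree $2$ and is therefore nilpotent. Since $z$ annihilates
$M$, Cartan's formula shows that $\iota_z$ acts on $H^*(\g,M)$.

\begin{lm}\label{lm:gysin}
The rank of $\iota_z$ on $H^*(\g,M)$ equals $m_1(e_M)$. Furthermore,
$\dim H^*(\g,M)=2\sum_s m_s(e_M)$.
\end{lm}
\begin{proof}
Every cochain of $\g$ is uniquely of the form $\alpha+\zeta\wedge\beta$ with
$\alpha,\beta\in C^*(\q,M)$. This gives the exact sequence
\[
  0\longrightarrow C^*(\q,M)\xrightarrow{\ p\ }C^*(\g,M)\xrightarrow{\ j\ }
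  C^{*-1}(\q,M)\longrightarrow0 ,\qquad j(\alpha+\zeta\wedge\beta)=\beta ,
\]
and $\iota_z=p\circ j$. The associated long exact sequence is the Gysin sequence, whose connecting
map is $e_M$. Thus $\Ima j_*=\Ker e_M$ and $\Ker p_*=\Ima e_M$. The image of $\iota_z$ is therefore
isomorphic to $\Ker e_M/(\Ker e_M\cap\Ima e_M)$, which has dimension $m_1(e_M)$. The second formula
holds because both the kernel and the cokernel of $e_M$ have dimension $\sum_s m_s(e_M)$.
\end{proof}

\section{Central elements outside $\g^3$}\label{sect2}

\noindent
In this section, $\g$ is not assumed to be nilpotent. We keep the notation $z,\q,\zeta,\omega$.
A cohomology class of degree two is \emph{decomposable} if it is a sum of products of classes of
degree one.

\subsection{Lie algebras}
We first express the position of $z$ in the lower central series in terms of its Euler class.

\begin{lm}\label{lm:decomp}
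The class $[\omega]$ is decomposable if and only if $z\notin\g^3$.
\end{lm}
\begin{proof}
Let $V\subset\g^*$ be the annihilator of $\g^2+\bbk z$. It is the space of closed $1$-forms
on $\q$. If $z\notin\g^3$, choose $\zeta$ vanishing on $\g^3$. Then $\omega(x,y)=-\zeta([x,y])$ is
zero for all $x\in\g^2+\bbk z$, so $\omega\in\Lambda^2V$. Conversely, if $[\omega]$ is
decomposable, then we can change $\zeta$ by an element of $\q^*$ so that $d\zeta\in\Lambda^2V$.
This $\zeta$ vanishes on $\g^3$, while $\zeta(z)=1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $z\in\z\setminus\g^3$, and let $M$ be a $\g/\bbk z$-module with $H^*(\g,M)\ne0$. Then
\begin{itemize}
\item[\sf (i)] the set of sizes of the Jordan blocks of $e_M$ is $\{1,2,\dots,m\}$ for some $m\ge1$;
\item[\sf (ii)] $\iota_z$ is nonzero on $H^*(\g,M)$.
\end{itemize}
In particular, $z$ is active.
\end{thm}
\begin{proof}
By Lemma~\ref{lm:decomp}, we can write $[\omega]=\sum_i x_iy_i$ with $x_i,y_i\in H^1(\q)$. Let
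$a_i$ and $b_i$ be the operators of left multiplication by $x_i$ and $y_i$ on $N=H^*(\q,M)$. They
commute with $e_M$, since $[\omega]$ has even degree, and $a_ib_i=-b_ia_i$. Now forget the grading
of $N$ and take ordinary commutators in $\End N$. We have $[a_i,b_i]=2a_ib_i$, whence
\begin{equation}\label{eq:comm}
   e_M=\tfrac12\sum_i\,[a_i,b_i] .
\end{equation}
Thus $e_M$ is reachable. By Lemma~\ref{lm:gysin}, $N\ne0$. Now (i) follows from
Proposition~\ref{prop:reach}, and (ii) follows from (i) and Lemma~\ref{lm:gysin}. For the last
assertion, take $M=\bbk$.
\end{proof}

\begin{cor}\label{cor:main}
The kernel of the map $\z\to\End H^*(\g)$, $z\mapsto\iota_z$, is contained in $\g^3$. Hence the
Cairns--Jessup conjecture holds whenever $\z\not\subset\g^3$, for instance when
$\dim\z>\dim\g^3$. In a two-step nilpotent Lie algebra, every nonzero central element is active.
\end{cor}

\begin{ex}
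{\sl 1)} Let $\q$ be any nilpotent Lie algebra and $\omega$ any skew form on $\q/\q^2$. The central
extension of $\q$ defined by $\omega$ satisfies the conjecture.

{\sl 2)} Let $x\ne0$ be a nilpotent element of a complex semisimple Lie algebra, and let $\g$ be
the nilpotent radical of its centraliser. An $\mathfrak{sl}_2$-triple containing $x$ grades $\g$ by
positive integers. The element $x$ is central of degree $2$, whereas $\g^3$ lies in degrees at
least~$3$. Hence $x$ is active.
\end{ex}

\begin{rmk}\label{rmk:der}
Derivations provide further commutators when $M=\bbk$. Let $\mathfrak d$ be the Lie algebra of
derivations of $\g$ that annihilate $z$. It acts on $H^*(\q)$ by derivations. For
$\theta\in\mathfrak d$, the form $\theta\zeta$ lies in $\q^*$, so $\theta[\omega]=0$ and $\theta$
commutes with $e_\bbk$. The commutator of $\theta$ with multiplication by $a\in H^2(\q)$ is
multiplication by $\theta a$. Therefore $e_\bbk$ is reachable, and $z$ is active, as soon as
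$[\omega]\in H^1(\q){\cdot}H^1(\q)+\mathfrak d{\cdot}H^2(\q)$.
\end{rmk}

\subsection{Circle actions}
Let $S^1$ act smoothly on a compact connected manifold $X$. Pull-back along $S^1\times X\to X$,
followed by integration over $S^1$, gives an operator $\iota$ of degree $-1$ on $H^*(X,\BQ)$.
The orbit map defines a central element $\gamma$ of $\pi=\pi_1(X)$. The operator $\iota$ is nonzero
on $H^1(X,\BQ)$ exactly when $\gamma$ has infinite order modulo $[\pi,\pi]$; these are the
homologically injective actions of Conner and Raymond~\cite{CR}. Allowing all degrees, we can go
one step further down the lower central series.

\begin{thm}\label{thm:circle}
If $\gamma$ has infinite order in $\pi/[\pi,[\pi,\pi]]$, then $\iota\ne0$.
\end{thm}
\begin{proof}
Let $B=ES^1\times_{S^1}X$, and let $e\in H^2(B,\BQ)$ be the Euler class of the circle bundle
$ES^1\times X\to B$. Since $\gamma\ne1$, there are no fixed points. Hence
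$H^*(B,\BQ)=H^*(X/S^1,\BQ)$ is finite-dimensional. The operator $\iota$ is integration along the
fibre followed by pull-back. As in Lemma~\ref{lm:gysin}, its rank is the number of blocks of size
one for multiplication by $e$. By \eqref{eq:comm} and Proposition~\ref{prop:reach}, it suffices to
show that $e$ is decomposable.

Put $\Gamma=\pi_1(B)=\pi/\langle\gamma\rangle$. Since $\gamma$ has infinite order, $e$ is, up to
sign, the pull-back of the class $c\in H^2(\Gamma,\BQ)$ of the central extension
$1\to\BZ\to\pi\to\Gamma\to1$. Let $\n$ be the rational Malcev Lie algebra of
$\pi/[\pi,[\pi,\pi]]$. It satisfies $\n^3=0$, and $z=\log\gamma$ is a nonzero central element.
Choose a complement $K$ to $\BQ z$ in the central subspace $\n^2+\BQ z$, and put $\h=\n/K$. The
group $\exp\h$ is a central extension of the vector space $A=\h/\BQ z$ by $\BQ z$, given by the
bilinear cocycle $\frac12[\ ,\ ]$. The homomorphism $\pi\to\exp\h$ takes $\gamma$ to $\exp z$, so
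$c$ is the pull-back of the class of this cocycle along $\Gamma\to A$. A bilinear cocycle is a sum
of cup products of linear forms. Hence $c$ and $e$ are decomposable.
\end{proof}

\section{Graded Lie algebras and highest components}\label{sect3}

\noindent
In this section, $\g$ is nilpotent. A grading of $\g$ splits the cochain complex, and we show that
its component of highest weight is the cochain complex of a subalgebra. Cocycles of this extremal
kind are familiar from Kostant's work~\cite{Ko}.

\begin{prop}\label{prop:highest}
Let $\g=\bigoplus_{a\in\BQ}\g_a$ be a grading, and let $z\in\z\cap\g_0$. If $z$ is active in
$\g_0$, then it is active in $\g$.
\end{prop}
\begin{proof}
Put $\g_+=\bigoplus_{a>0}\g_a$, and let $\sigma$ span the top exterior power of $\g_+^*$. Assign
weight $a$ to $\g_a^*$. Both $d$ and $\iota_z$ preserve the resulting grading of $\Lambda\g^*$. The
component of highest weight is $\Lambda\g_0^*\wedge\sigma$, so it is a direct summand of $C^*(\g)$
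stable under $d$ and $\iota_z$.

In particular, $d\sigma=\chi\wedge\sigma$ for some $\chi\in\g_0^*$. For $x\in\g_0$, we have
$\iota_x\sigma=0$, and Cartan's formula gives
\[
   \chi(x)\sigma=\iota_xd\sigma=-\tr(\ad x|_{\g_+})\,\sigma=0 ,
\]
because $\ad x$ is nilpotent. Thus $d\sigma=0$.

Let $d_0$ be the differential of $C^*(\g_0)$. For $\alpha\in\Lambda\g_0^*$, each monomial of
$d\alpha-d_0\alpha$ has weight zero and does not lie in $\Lambda\g_0^*$. It therefore contains a
factor from $\g_+^*$, and $d(\alpha\wedge\sigma)=d_0\alpha\wedge\sigma$. Hence
$\alpha\mapsto\alpha\wedge\sigma$ identifies $C^*(\g_0)$, up to a shift of degree, with the highest
component, and this identification commutes with $\iota_z$.
\end{proof}

Suppose that $\g=\bigoplus_{\lambda}\g_\lambda$ is graded by a $\BQ$-vector space $E$. For
example, $\lambda$ may run over the weights of a split torus of derivations. For $\mu\in E$,
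consider the subalgebra
\[
   \g_{(\mu)}=\bigoplus_{\lambda\in\BQ\mu}\g_\lambda .
\]

\begin{thm}\label{thm:graded}
{\sf (i)} If $z\in\z\cap\g_\mu$ and $z\notin(\g_{(\mu)})^3$, then $z$ is active in $\g$.

{\sf (ii)} If $\z\cap\g_\mu\cap(\g_{(\mu)})^3=0$ for all $\mu$, then every nonzero central element
of $\g$ is active.
\end{thm}
\begin{proof}
(i) Only finitely many degrees occur in $\g$. Hence there is a linear map $\varphi:E\to\BQ$ that
vanishes at $\mu$ and at none of the occurring degrees outside $\BQ\mu$. It defines a
$\BQ$-grading of $\g$ whose zero component is $\g_{(\mu)}$. By Theorem~\ref{thm:main}, $z$ is
active in $\g_{(\mu)}$, and Proposition~\ref{prop:highest} applies.

(ii) The centre is a graded subspace. Its homogeneous elements of distinct degrees act on
$H^*(\g)$ by operators of distinct weights. Hence the kernel of $z\mapsto\iota_z$ is graded. By
(i), it contains no nonzero homogeneous element.
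\end{proof}

\begin{cor}
Let $\mathfrak u$ be the nilpotent radical of a Borel subalgebra $\mathfrak t\oplus\mathfrak u$
of a split semisimple Lie algebra. Let $\g$ be the quotient of a $\mathfrak t$-stable subalgebra of
$\mathfrak u$ by a $\mathfrak t$-stable ideal. Then every nonzero central element of $\g$ is active.
\end{cor}
\begin{proof}
Root spaces are one-dimensional, and distinct positive roots are not proportional. Hence
$\dim\g_{(\mu)}\le1$ for all $\mu$.
\end{proof}

Recall that $\g$ has \emph{maximal rank} if, over the algebraic closure of $\bbk$, it admits a
torus of derivations of dimension $r=\dim\g/\g^2$. Over that field, $\g$ then has a $\BZ^r$-grading
with generators $x_1,\dots,x_r$ whose degrees are the standard basis vectors
$\varepsilon_1,\dots,\varepsilon_r$.

\begin{cor}
If $\g$ has maximal rank and class at most $7$, then every nonzero central element of $\g$ is
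active.
\end{cor}
\begin{proof}
Being active is unaffected by field extension, so we may assume that $\g$ is graded as above.
Write $|\mu|$ for the sum of the coordinates of $\mu$. Suppose that
$\g_\mu\cap(\g_{(\mu)})^3\ne0$, and write $\mu=k\nu$ with $k\ge1$ and $\nu$ primitive. Then
$\g_{(\mu)}=\bigoplus_{j\ge1}\g_{j\nu}$, so $k\ge3$. As $k|\nu|\le7$, the vector $\nu$ is either
$\varepsilon_i$ or $\varepsilon_i+\varepsilon_j$, and $\dim\g_\nu\le1$. Therefore
$[\g_\nu,\g_\nu]=0$, which forces $k\ge4$ and hence $\nu=\varepsilon_i$. But then
$\g_{(\mu)}=\bbk x_i$ is abelian, a contradiction. Now apply Theorem~\ref{thm:graded}(ii).
\end{proof}

It is natural to ask whether \emph{every} nonzero central element of a nilpotent Lie algebra is
active. A positive answer would imply the conjecture, and this question reduces to algebras of
rank at most one.

\begin{cor}\label{cor:minimal}
Let $\bbk$ be algebraically closed. Suppose that $\g$ has the least dimension among the nilpotent
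Lie algebras with a nonzero inactive central element. Then every torus of derivations of $\g$ has
dimension at most one.
\end{cor}
\begin{proof}
Let $\mathfrak t$ be such a torus. The inactive central elements form a graded subspace for the
weight decomposition, so there is an inactive weight vector $z\ne0$. If $\dim\mathfrak t\ge2$, then
the weights of $\g$ do not all lie in $\BQ\mu$, where $\mu$ is the weight of $z$. Thus
$\g_{(\mu)}\ne\g$, and $z$ is active in $\g_{(\mu)}$ by minimality. Choosing $\varphi$ as in the
proof of Theorem~\ref{thm:graded}, we obtain a contradiction with Proposition~\ref{prop:highest}.
\end{proof}

\section{Central products}\label{sect4}

\noindent
Here we use the full statement of Theorem~\ref{thm:main}(i). For $i=1,2$, let $z_i$ be a nonzero
central element of a Lie algebra $\h_i$, and let $e_i$ be multiplication by its Euler class on
$H^*(\h_i/\bbk z_i)$. The \emph{central product} is
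\[
   \h_1\circ\h_2=(\h_1\oplus\h_2)/\bbk(z_1-z_2) .
\]
Let $z$ denote the common image of $z_1$ and $z_2$.

\begin{prop}\label{prop:product}
The rank of $\iota_z$ on $H^*(\h_1\circ\h_2)$ equals $\sum_s m_s(e_1)\,m_s(e_2)$.
\end{prop}
\begin{proof}
The quotient of $\h_1\circ\h_2$ by $\bbk z$ is $\h_1/\bbk z_1\oplus\h_2/\bbk z_2$. Under the
K\"unneth isomorphism, the Euler class acts as $e_1\otimes1+1\otimes e_2$. By the Clebsch--Gordan
formula, a pair of blocks of sizes $a$ and $b$ yields blocks of sizes
$|a-b|+1,\,|a-b|+3,\dots,\,a+b-1$. A block of size one occurs only for $a=b$, and then exactly
once. It remains to apply Lemma~\ref{lm:gysin}.
\end{proof}

\begin{thm}\label{thm:stable}
Suppose that $z_2\notin\h_2^3$, that $e_2^n\ne0$, and that $\dim\h_1\le2n+1$. Then $z$ is active in
$\h_1\circ\h_2$. In particular, the conjecture holds for the central product of any nonzero
nilpotent Lie algebra with a Heisenberg algebra of at least the same dimension.
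\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}(i), $e_2$ has blocks of all sizes $1,\dots,n+1$. The operator $e_1$ has
degree $2$ and acts on a nonzero space concentrated in degrees $0,\dots,2n$. Hence its blocks have
size at most $n+1$, and the sum in Proposition~\ref{prop:product} is positive. For the Heisenberg
algebra of dimension $2n+1$, the Euler class is a symplectic form on a $2n$-dimensional abelian
Lie algebra, so its $n$-th power is nonzero.
\end{proof}

\begin{rmk}\label{rmk:left}
By Lemma~\ref{lm:decomp}, the identity \eqref{eq:comm} is available precisely when $z\notin\g^3$.
A counterexample to the conjecture must therefore have $\z\subset\g^3$. In addition, for every
grading, each homogeneous central element of degree $\mu$ must lie in $(\g_{(\mu)})^3$, and no
nonzero central element may satisfy the condition of Remark~\ref{rmk:der}. We cannot exclude such
algebras, even among those of class three.
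\end{rmk}

\end{document}
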